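# Multipoint stress mixed finite elements of arbitrary order for the Cosserat equations on simplicial meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge0$ we construct a multipoint stress mixed method for the linear Cosserat equations that converges with order $k+1$ in all four fields on any shape-regular simplicial mesh. The stresses are conforming and are eliminated vertex by vertex, leaving a symmetric positive definite system for cell unknowns. The estimates are uniform in the Cosserat length $\ell\ge0$ and in the incompressible limit. For $k\geq1$ the rotation can also be eliminated wherever $\ell=0$. The construction replaces quadrature by a redundant partition-of-unity representation of the stresses. We also show that the most accurate previous scheme is in general not of second order when $\ell$ degenerates.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polytope. Its boundary is split into $\Gamma_D$ and $\Gamma_N$, with $|\Gamma_D|>0$. Put $\nu=d(d-1)/2$. The stress $\sigma$, couple stress $\omega$, displacement $u$ and rotation $r$ take values in $\mathbb R^{d\times d}$, $\mathbb R^{\nu\times d}$, $\mathbb R^d$ and $\mathbb R^\nu$. They satisfy

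$$
\begin{aligned}
A\sigma-\nabla u-\operatorname{asym}^*r&=g_\sigma,& B\omega-\ell\nabla r&=\ell g_\omega,\\
-\operatorname{div}\sigma&=f_\sigma,& \operatorname{asym}\sigma-\operatorname{div}(\ell\omega)&=f_\omega,
\end{aligned}\tag{1}
$$

with $u=0$, $r=0$ on $\Gamma_D$ and $\sigma n=0$, $\ell\omega n=0$ on $\Gamma_N$. The data are in $L^2$, and the divergence acts on rows. We have $\operatorname{asym}\tau=\tau_{21}-\tau_{12}$ for $d=2$ and $\operatorname{asym}\tau=(\tau_{32}-\tau_{23},\tau_{13}-\tau_{31},\tau_{21}-\tau_{12})$ for $d=3$. The adjoint $\operatorname{asym}^*$ maps onto the skew matrices. For $\ell\equiv0$ and $f_\omega=0$, (1) is linear elasticity.

A *multipoint stress* method is a mixed method whose conforming stresses can be eliminated by independent local solves around the vertices, without introducing face multipliers.

### Previous results

Wheeler and Yotov [17] introduced the first-order multipoint flux mixed method for Darcy flow. Egger and Radu [12] obtained second order on meshes that include simplices. All orders are available on quadrilateral, hexahedral and cubical meshes [1, 14]. For elasticity on simplices, Ambartsumyan, Khattatov, Nordbotten and Yotov [2] gave two first-order methods, one of which also eliminates the rotation. Staggered and dual-cell methods (see [18] and its references) have block-diagonal mass matrices at high order, but relax the conformity of the flux.

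Mixed methods for (1) without local stress elimination are analyzed in [3]. The best multipoint results known to me are those of Boon, Fumagalli, Nordbotten and Yotov [4], who state the following $L^2$ orders.

| Scheme | Mesh | $\sigma$ | $\omega$ | $u$ | $r$ | $r$ eliminable where $\ell=0$ |
|---|---|---|---|---|---|---|
| $\mathrm{BDM}_1$–$\mathrm P_0$ [4] | simplicial | 1 | 1 | 1 | 1 | no |
| $\mathrm{BDM}_1$–$\mathrm L_1$ [4] | simplicial | 1 | 1 | 1 | 1 | yes |
| $\mathrm{RT}_1$–$\mathrm L_1$ [4] | simplicial | 1 (2 if $\ell\equiv0$) | 1 | 1 | 1 (2 if $\ell\equiv0$) | no |
| $\mathrm{RT}_1$–$\mathrm P_1$ [4] | barycentric splits | 2 | 1 | 1 | 2 | no |
| **This paper** | simplicial | $k+1$ | $k+1$ | $k+1$ | $k+1$ | yes, for $k\ge1$ |

In the second-order cases, [4] also states second order for the cell averages of $u$.

### What is new

1. Theorem 1 gives **every order, in all four fields, without mesh splitting**. For $k=1$ the reduced system has 24 unknowns per tetrahedron, against 96 per unsplit tetrahedron for $\mathrm{RT}_1$–$\mathrm P_1$.
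2. The constants are independent of the size of $\ell$ and of the Lamé parameter $\lambda$. The length $\ell$ may vanish, and piecewise constant $\ell$ with arbitrary jumps is allowed. The analysis in [4] assumes continuous $\ell$ and uniformly positive definite $A$.
3. For $\ell\equiv0$ we obtain locking-free, **displacement-only** multipoint stress methods of every order $k+1\ge2$.
4. Proposition 8 gives a polynomial solution for which the $\mathrm{RT}_1$–$\mathrm P_1$ error in $(\sigma,r)$ is at least $ch^{3/2}$. So the second-order estimate of [4, Theorem 7.3] needs a further hypothesis on $\ell$. Our method with $k=1$ reproduces this solution exactly.

To my knowledge, the construction for all degrees on simplices is new even for Darcy flow (Section 6).

Several tools are borrowed. Localization by a partition of unity is familiar from [15] and from flux equilibration [5]. Our interpolant is a weighted version of a projection used for discontinuous Galerkin methods [9]. The stability proof uses mesh-dependent norms and divergence-free bubbles as in [16, 10], and the edge bubbles of [13]. Freezing $\ell$ on each element follows [4].

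## 2. The method and the main theorem

### Notation and assumptions

Let $\mathcal T$ be a conforming shape-regular simplicial mesh that resolves $\Gamma_D$ and $\Gamma_N$. Element and face diameters are $h_T$ and $h_F$, and $h=\max h_T$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. The $L^2$ projection onto the discontinuous piecewise polynomials $P_k(\mathcal T)$ is $\Pi$, and $P_{-1}=\{0\}$. A subscript $h$ on a differential operator means that it acts elementwise. Let $\mathbb I$ be the identity matrix and $\operatorname{dev}\tau=\tau-d^{-1}(\operatorname{tr}\tau)\mathbb I$.

**(H1)** $A$ and $B$ are measurable, pointwise symmetric positive definite tensor fields of norm at most $\beta$. For some $\alpha>0$,
$$A\tau:\tau\ge\alpha|\operatorname{dev}\tau|^2,\qquad B\xi:\xi\ge\alpha|\xi|^2 .$$

**(H2)** $\ell\ge0$ is Lipschitz with constant $L$ on each element. On each interior face, its two traces are linearly dependent functions.

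Both globally Lipschitz and piecewise constant $\ell\ge0$ satisfy (H2).

Set $\Theta=\|A\mathbb I\|/(A\mathbb I,\mathbb I)$ if $\Gamma_N=\emptyset$, and $\Theta=0$ otherwise. Constants in $\lesssim$ depend only on $\Omega$, $\Gamma_D$, $k$, the shape regularity, $\alpha$, $\beta$, $L$ and $\Theta$. For the isotropic material of [4] with constant parameters,
$$A\tau:\tau=\frac{|\operatorname{dev}\operatorname{sym}\tau|^2}{2\mu}+\frac{|\operatorname{skw}\tau|^2}{2\mu^c}+\frac{(\operatorname{tr}\tau)^2}{d(2\mu+d\lambda)},$$
so $\alpha$, $\beta$ and $\Theta$ can be taken independent of $\lambda\in[0,\infty)$.

Let
$$\Sigma=\{\tau\in H(\operatorname{div}):\tau n|_{\Gamma_N}=0\},\qquad W=\{\xi\in L^2:\ell\xi\in H(\operatorname{div}),\ \ell\xi n|_{\Gamma_N}=0\}.$$
A *solution* of (1) is a quadruple in $\Sigma\times W\times L^2\times L^2$ that satisfies the second line of (1) and
$$
\begin{aligned}
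(A\sigma,\tau)+(\operatorname{div}\tau,u)-(\operatorname{asym}\tau,r)&=(g_\sigma,\tau)&&\forall\tau\in\Sigma,\\
(B\omega,\xi)+(\operatorname{div}(\ell\xi),r)&=(\ell g_\omega,\xi)&&\forall\xi\in W.
\end{aligned}
$$

Let $\mathcal F$ be the set of faces not in $\Gamma_N$. Each has a unit normal $n_F$ and a corresponding jump $[v]$. On $\Gamma_D$ the normal points outward and $[v]=v$. Define
$$J(v)^2=\sum_{F\in\mathcal F}h_F^{-1}\|[v]\|_F^2,\qquad \|v\|_{1,h}^2=\|v\|^2+\|\nabla_hv\|^2+J(v)^2 .$$
Brenner's Poincaré and Korn inequalities [6, 7] give, for piecewise $H^1$ vector fields,
$$\|v\|_{1,h}\lesssim\|\operatorname{sym}\nabla_hv\|+J(v).\tag{2}$$

### Families of patch functions

For a vertex $a$, let $\psi_a$ be its hat function and $\mathcal T_a$ the set of elements containing it. A *family* $\boldsymbol\tau=(\tau_a)_a$ consists of one $L^2$ function on each patch $\mathcal T_a$. Define
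$$S\boldsymbol\tau=\sum_a\psi_a\tau_a,\qquad(\boldsymbol\tau,\boldsymbol\rho)_*=\sum_a\int\psi_a\,\tau_a:\rho_a,$$
and set $\|\boldsymbol\tau\|_*^2=(\boldsymbol\tau,\boldsymbol\tau)_*$ and $\|\boldsymbol\tau\|_A^2=(A\boldsymbol\tau,\boldsymbol\tau)_*$.

We identify a function $\phi$ on $\Omega$ with the family of its restrictions. Since $\psi_a\ge0$ and $\sum_a\psi_a=1$,
$$S\phi=\phi,\qquad(\phi,\boldsymbol\tau)_*=(\phi,S\boldsymbol\tau),\qquad\|S\boldsymbol\tau\|\le\|\boldsymbol\tau\|_*,\qquad\|A^{1/2}S\boldsymbol\tau\|\le\|\boldsymbol\tau\|_A.\tag{3}$$
The two inequalities follow from convexity.

### Discrete spaces

Choose any set $\mathcal E\subset\mathcal T$ of elements on which $\ell\equiv0$. The rotation will be eliminated on these elements. The choice $\mathcal E=\emptyset$ is always allowed, and we require it if $k=0$.

For a vertex $a$ of $T$, let
$$Z_a(T)=\{z\in P_{k+1}(T)^d:\ \operatorname{div}(\psi_az)=0,\ \ \psi_az\cdot n|_{\partial T}=0\}.$$
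Put $V_a(T)=P_k(T)^d$ if $T\notin\mathcal E$, and $V_a(T)=P_k(T)^d+Z_a(T)$ if $T\in\mathcal E$. Extending products with $\psi_a$ by zero, define
$$
\begin{aligned}
\Sigma_h&=\{\boldsymbol\tau:\text{ the rows of }\tau_a|_T\text{ lie in }V_a(T)\text{ and }\psi_a\tau_a\in\Sigma,\text{ for all }a\text{ and }T\in\mathcal T_a\},\\
W_h&=\{\boldsymbol\xi:\ \xi_a\in P_k(\mathcal T_a)^{\nu\times d}\text{ and }\psi_a\xi_a\in W\text{ for all }a\},\\
U_h&=P_k(\mathcal T)^d,\\
R_h&=\{\boldsymbol s:\ s_a\in P_k(\mathcal T_a)^\nu,\text{ and }s_a|_T\text{ is independent of }a\text{ if }T\notin\mathcal E\}.
\end{aligned}
$$

The conformity conditions concern only faces containing $a$. They say that $\tau_an$ and $\ell\xi_an$ are continuous across such interior faces and vanish on such faces in $\Gamma_N$. Thus $\Sigma_h$ and $W_h$ are direct products over the vertices. Note that $\operatorname{div}S\Sigma_h\subset U_h$, and that $R_h=P_k(\mathcal T)^\nu$ if $\mathcal E=\emptyset$.

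### The scheme

Put
$$b(\boldsymbol\tau;v,\boldsymbol s)=(\operatorname{div}S\boldsymbol\tau,v)-(\operatorname{asym}\boldsymbol\tau,\boldsymbol s)_*,\qquad c(\boldsymbol\xi,\boldsymbol s)=(\operatorname{div}(\ell S\boldsymbol\xi),S\boldsymbol s).$$
We seek $(\boldsymbol\sigma_h,\boldsymbol\omega_h,u_h,\boldsymbol r_h)\in\Sigma_h\times W_h\times U_h\times R_h$ such that, for all $(\boldsymbol\tau,\boldsymbol\xi,v,\boldsymbol s)$ in the same space,
$$
\begin{aligned}
(A\boldsymbol\sigma_h,\boldsymbol\tau)_*+b(\boldsymbol\tau;u_h,\boldsymbol r_h)&=(g_\sigma,S\boldsymbol\tau),\\
(B\boldsymbol\omega_h,\boldsymbol\xi)_*+c(\boldsymbol\xi,\boldsymbol r_h)&=(\ell g_\omega,S\boldsymbol\xi),\\
b(\boldsymbol\sigma_h;v,\boldsymbol s)+c(\boldsymbol\omega_h,\boldsymbol s)&=-(f_\sigma,v)-(f_\omega,S\boldsymbol s).
\end{aligned}\tag{4}
$$
All integrals are exact. The computed fields are $\sigma_h=S\boldsymbol\sigma_h\in\Sigma$, $\omega_h=S\boldsymbol\omega_h\in W$, $u_h$, and $r_h=S\boldsymbol r_h$.

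The stress mass matrices in (4) are block diagonal, with one block per vertex. Moreover, by (3), **every solution of (1) satisfies the equations (4) exactly**. There is no consistency error.

For $k=0$, the map $S$ identifies $\Sigma_h$ with the $\mathrm{BDM}_1$ stress space, and $(\cdot,\cdot)_*$ is the vertex quadrature rule. With piecewise constant $A,B$ and continuous $\ell>0$, we recover the $\mathrm{BDM}_1$–$\mathrm P_0$ scheme of [4]. For $k\ge1$, $S$ is not injective, and this redundancy takes the place of a quadrature rule.

Write $E_m(\phi)^2=\sum_Th_T^{2m}|\phi|_{H^m(T)}^2$.

**Theorem 1.** *Assume (H1) and (H2), and let $k\ge0$.*

*(a) Problem (4) has a unique solution. It satisfies*
$$\|A^{1/2}\sigma_h\|+\|\omega_h\|+\|u_h\|_{1,h}+\|r_h\|\lesssim\|A^{-1/2}g_\sigma\|+\|\ell g_\omega\|+\|f_\sigma\|+\|f_\omega\|$$
*and the local balance laws*
$$-\operatorname{div}\sigma_h=\Pi f_\sigma,\qquad\Pi\big(\operatorname{asym}\sigma_h-\operatorname{div}(\ell\omega_h)\big)=\Pi f_\omega .$$

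*(b) Both stresses, and the rotation on $\mathcal E$, can be eliminated by one independent local problem per vertex. The remaining unknowns are $u_h|_T\in P_k(T)^d$ for all $T$ and $r_h|_T\in P_k(T)^\nu$ for $T\notin\mathcal E$. Their system is symmetric positive definite and couples only elements that share a vertex.*

*(c) Let $1\le m\le k+1$ be an integer, and let $(\sigma,\omega,u,r)$ be a solution of (1) that is piecewise $H^m$. Put $D=E_m(\sigma)+E_m(\omega)+E_m(r)$. Then*
$$\|\sigma-\sigma_h\|+\|\omega-\omega_h\|+\|r-r_h\|+\|\Pi u-u_h\|_{1,h}\lesssim D,\tag{5}$$
$$\|u-u_h\|\lesssim D+E_m(u),\qquad\|\operatorname{div}(\sigma-\sigma_h)\|=\|(1-\Pi)f_\sigma\|,\tag{6}$$
$$\|\operatorname{div}(\ell(\omega-\omega_h))\|\lesssim D+\|\ell(1-\Pi)\operatorname{div}_h\omega\|.\tag{7}$$
*In particular, all these errors are $O(h^{k+1})$ for piecewise smooth solutions.*

Estimate (7) controls the whole divergence, whereas the error estimates of [4] control its projection.

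## 3. A commuting interpolant

On a simplex $T$ with vertices $a_0,\dots,a_d$, let $\lambda_i$ be the barycentric coordinates and $t_{ij}=a_j-a_i$.

**Lemma 2.** *Let $a$ be a vertex of $T$. The following functionals are unisolvent for $\phi\in P_k(T)^d$:*
$$\int_F\psi_a\,(\phi\cdot n)\,q\quad(F\subset\partial T,\ a\in F,\ q\in P_k(F)),\qquad\int_T\psi_a\,\phi\cdot p\quad(p\in P_{k-1}(T)^d).\tag{8}$$

*Proof.* Let $a=a_0$ and write $\phi=\sum_{j=1}^d\phi_jt_{0j}$, where $\phi_j=\phi\cdot\nabla\lambda_j$. The faces containing $a$ are $F_j=\{\lambda_j=0\}$ for $1\le j\le d$, and $\nabla\lambda_j$ is normal to $F_j$.

Suppose all the functionals vanish. The face moments give $\phi_j=0$ on $F_j$, so $\phi_j=\lambda_jp_j$ with $p_j\in P_{k-1}(T)$. Taking $p=p_j\nabla\lambda_j$ gives $\int_T\lambda_0\lambda_jp_j^2=0$. Hence $\phi=0$. The number of functionals is $d(\dim P_k(F)+\dim P_{k-1}(T))=d\dim P_k(T)$. ∎

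For a piecewise $H^1$ matrix field $\phi$, define $\mathcal I_a\phi$ on each $T\in\mathcal T_a$, row by row, as the polynomial of degree $k$ with the same moments (8). Let $\mathcal I\phi=(\mathcal I_a\phi)_a$ and $\boldsymbol\delta_\phi=\phi-\mathcal I\phi$.

**Lemma 3.** *For $1\le m\le k+1$ and piecewise $H^m$ fields $\phi$,*
$$\|\boldsymbol\delta_\phi\|_*\lesssim E_m(\phi),\qquad\operatorname{div}_hS\boldsymbol\delta_\phi=(1-\Pi)\operatorname{div}_h\phi.\tag{9}$$
*If $(\sigma,\omega,u,r)$ is a piecewise $H^m$ solution of (1), then $\mathcal I\sigma\in\Sigma_h$, $\mathcal I\omega\in W_h$, and*
$$\|\Pi\operatorname{div}(\ell S\boldsymbol\delta_\omega)\|\lesssim E_m(\omega),\qquad\|\operatorname{div}(\ell S\boldsymbol\delta_\omega)\|\lesssim E_m(\omega)+\|\ell(1-\Pi)\operatorname{div}_h\omega\|.\tag{10}$$

*Proof.* On the components $\phi_j$ used in Lemma 2, $\mathcal I_a$ acts as an affine-invariant projection onto $P_k(T)$ that is bounded on $H^1(T)$. The Bramble–Hilbert lemma and shape regularity give the first part of (9).

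Let $e$ be a row of $\phi-\mathcal I_a\phi$ and let $q\in P_k(T)$. Then
$$(\operatorname{div}(\psi_ae),q)_T=(\psi_ae\cdot n,q)_{\partial T}-(\psi_ae,\nabla q)_T=0,$$
by (8) and because $\psi_a$ vanishes on the face opposite $a$. Summing over $a$ and using $\operatorname{div}_hS\mathcal I\phi\in P_k(\mathcal T)$ proves the second part of (9).

*Conformity.* On a face $F$ containing $a$, the trace $(\mathcal I_a\phi)n$ is the $\psi_a$-weighted $L^2(F)$ projection of $\phi n$ onto $P_k(F)$. This projection is the same from both sides, so $\mathcal I\sigma\in\Sigma_h$.

For $\omega$, we first show that its trace from $T$ vanishes almost everywhere on the part of $\partial T$ where $\ell|_T=0$. In $T$ we have $B\omega=\ell(\nabla r+g_\omega)$, so $|\omega|\le\ell w$ for some $w\in L^2(T)$. For almost every $x\in\partial T$ with $\ell|_T(x)=0$, the function $t\mapsto\omega(x-tn)$ is continuous up to $t=0$. Also
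$$|\omega(x-tn)|/t\le L\,w(x-tn),$$
and the right side is square integrable near $t=0$. This forces the trace at $x$ to vanish.

On an interior face, (H2) lets us write $\ell^\pm=c^\pm\ell_F$ with constants $c^\pm$. Since $\ell\omega\in H(\operatorname{div})$, we have $c^+\omega^+n_F=c^-\omega^-n_F$ where $\ell_F\ne0$. Where $\ell_F=0$, both traces of $\omega$ vanish. The identity therefore holds on all of $F$, and it is preserved by the face projection. So $\ell(\mathcal I_a\omega)n_F$ is continuous. Likewise, on a face in $\Gamma_N$ we have $\omega n=0$ almost everywhere. Thus $\mathcal I\omega\in W_h$.

*Proof of (10).* By (9), on each $T$,
$$\operatorname{div}(\ell S\boldsymbol\delta_\omega)=(S\boldsymbol\delta_\omega)\nabla\ell+\ell(1-\Pi)\operatorname{div}\omega .$$
This gives the second bound. After applying $\Pi$, we may replace $\ell$ in the last term by $\ell-\ell_T$, where $\ell_T$ is the mean of $\ell$ on $T$. The first bound then follows from $|\ell-\ell_T|\le Lh_T$ and $h_T\|(1-\Pi)\operatorname{div}\omega\|_T\lesssim h_T^m|\omega|_{H^m(T)}$. ∎

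We also need
$$\|(1-\Pi)\operatorname{div}(\ell S\boldsymbol\xi)\|\lesssim\|\boldsymbol\xi\|_*\qquad\forall\boldsymbol\xi\in W_h.\tag{11}$$
Indeed, $\ell_T\operatorname{div}S\boldsymbol\xi$ has degree at most $k$ on $T$, so $\ell$ may be replaced by $\ell-\ell_T$ on the left. An inverse inequality then gives (11).

## 4. The inf-sup condition

Let $\mathbb B(T)$ be the space of families $(\tau_a)_{a\in T}$ on $T$ such that each $\tau_a$ has rows in $V_a(T)$ and $\psi_a\tau_an=0$ on $\partial T$. Extended by zero, these families belong to $\Sigma_h$. A subscript $*,T$ means that the integrals in $(\cdot,\cdot)_*$ are restricted to $T$.

**Lemma 4.** *Let $k\ge1$, $v\in U_h$, $\boldsymbol s\in R_h$ and $\boldsymbol G=\nabla_hv+\operatorname{asym}^*\boldsymbol s$. For every element $T$,*
$$\|\boldsymbol G\|_{*,T}\lesssim\sup_{0\ne\boldsymbol\tau\in\mathbb B(T)}\frac{(\boldsymbol G,\boldsymbol\tau)_{*,T}}{\|\boldsymbol\tau\|_{*,T}}.$$

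*Proof.* We first suppose that $\boldsymbol G$ is orthogonal to $\mathbb B(T)$ and show that it vanishes on $T$. Write $G_i$ for its component at $a_i$.

*Step 1: each $G_i$ is skew.* For $i\ne j$, the field $\lambda_i\lambda_jt_{ij}$ has zero normal trace on $\partial T$. For $p\in P_{k-1}(T)^d$, the family with component $\lambda_j\,p\otimes t_{ij}$ at $a_i$ and all other components zero therefore lies in $\mathbb B(T)$. Hence
$$\int_T\lambda_i\lambda_j\;p\cdot G_it_{ij}=0\qquad\forall p\in P_{k-1}(T)^d.\tag{12}$$
Take $p=(t_{ij}\cdot(\nabla v)t_{ij})\,t_{ij}$. The skew part of $G_i$ drops out, and we get $t_{ij}\cdot(\nabla v)t_{ij}=0$ for every edge. By polarization, $\operatorname{sym}\nabla v=0$. So each $G_i$ is skew.

*Step 2: each $G_i$ is constant.* By relabeling, it suffices to treat $G_0$. Choose two other vertices, label them $a_1$ and $a_2$, and put $t=t_{01}$, $t'=t_{02}$. For a scalar polynomial $q$, set
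$$\varphi=\lambda_0\lambda_1\lambda_2\,q,\qquad z=(\partial_{t'}\varphi)\,t-(\partial_t\varphi)\,t'.$$
Then $\operatorname{div}z=0$, and the product rule gives
$$z=q\,(\lambda_0\lambda_1t_{01}-\lambda_0\lambda_2t_{02}+\lambda_1\lambda_2t_{12})+\lambda_0\lambda_1\lambda_2\big((\partial_{t'}q)\,t_{01}-(\partial_tq)\,t_{02}\big).\tag{13}$$
In particular, $z\cdot n=0$ on $\partial T$.

Let $e$ be a row of $G_0$ and put $\kappa=\partial_{t'}(e\cdot t)-\partial_t(e\cdot t')\in P_{k-1}(T)$. We choose $q$ as follows.

- If $T\notin\mathcal E$, take $q=\kappa$. Every term of (13) has the form $\lambda_i\lambda_jp\,t_{ij}$ with $p\in P_{k-1}(T)$. All the $G_i$ coincide, so (12) gives $(e,z)_T=0$.
- If $T\in\mathcal E$, take $q=\lambda_0\kappa$. By (13), $z$ is divisible by $\lambda_0$, and $z/\lambda_0\in Z_{a_0}(T)$. Using $z/\lambda_0$ as a row of $\tau_{a_0}$ again gives $(e,z)_T=0$.

On each face of $T$, either $\varphi=0$ or both $t$ and $t'$ are tangential. Integration by parts therefore yields $0=(e,z)_T=-(\varphi,\kappa)_T$. In both cases $\varphi$ is $\kappa$ times a weight that is positive inside $T$. Hence $\kappa=0$.

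Varying $a_1$ and $a_2$ shows that every row of $G_0$ is curl-free, so $G_0=\nabla w$ for some vector field $w$. Since $G_0$ is skew, $w$ is a rigid motion and $G_0$ is constant.

*Step 3: each $G_i$ is zero.* Since $k\geq1$, we may take $p=G_it_{ij}$ in (12). This gives $G_it_{ij}=0$ for all $j\ne i$, so $G_i=0$.

*Uniformity.* The spaces are finite dimensional, so the inequality holds on each fixed $T$. It is invariant under translations and dilations. The polynomial space containing $(G_0,\dots,G_d)$ depends only on whether $T\in\mathcal E$. The space $\mathbb B(T)$ is the rowwise Piola image of the corresponding reference space. In each of the two cases, the inf-sup constant is thus a positive continuous function of the vertices of $T$. Shape-regular simplices of unit diameter with one vertex at the origin form a compact set, so the constant is uniform. ∎

**Lemma 5.** *For all $k\ge0$, $v\in U_h$ and $\boldsymbol s\in R_h$,*
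$$\|v\|_{1,h}+\|\boldsymbol s\|_*\lesssim K:=\sup_{0\ne\boldsymbol\tau\in\Sigma_h}\frac{b(\boldsymbol\tau;v,\boldsymbol s)}{\|\boldsymbol\tau\|_*}.$$

*Proof.* For any piecewise polynomial $w$, integration by parts and (3) give
$$b(\boldsymbol\tau;w,\boldsymbol s)=-(\boldsymbol\tau,\nabla_hw+\operatorname{asym}^*\boldsymbol s)_*+\sum_{F\in\mathcal F}((S\boldsymbol\tau)n_F,[w])_F.\tag{14}$$

*Case $k\ge1$.* Let $\boldsymbol G=\nabla_hv+\operatorname{asym}^*\boldsymbol s$. Testing with sums of element bubbles and using Lemma 4 gives $\|\boldsymbol G\|_*\lesssim K$.

By Lemma 2 there is a $\boldsymbol\tau\in\Sigma_h$ of degree $k$, with zero interior moments, such that $\tau_an_F=h_F^{-1}[v]$ whenever $a\in F\in\mathcal F$. Then $(S\boldsymbol\tau)n_F=h_F^{-1}[v]$, and scaling gives $\|\boldsymbol\tau\|_*\lesssim J(v)$. By (14),
$$J(v)^2\le(K+\|\boldsymbol G\|_*)\|\boldsymbol\tau\|_*,$$
so $J(v)\lesssim K$. Since $\operatorname{sym}\boldsymbol G=\operatorname{sym}\nabla_hv$, inequality (2) gives $\|v\|_{1,h}\lesssim K$. Finally, $\operatorname{asym}^*\boldsymbol s=\boldsymbol G-\nabla_hv$ gives $\|\boldsymbol s\|_*\lesssim K$.

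*Case $k=0$.* Here $\boldsymbol s=s$ is a piecewise constant function. Let $x_T$ be the barycenter of $T$ and set $w|_T=v-(\operatorname{asym}^*s)(x-x_T)$. Then $\Pi w=v$, so $b(\boldsymbol\tau;v,s)=b(\boldsymbol\tau;w,s)$. Also $\nabla_hw+\operatorname{asym}^*s=0$.

By Lemma 2, choose $\boldsymbol\tau\in\Sigma_h$ with $\tau_an_F=h_F^{-1}[w](a)$ whenever $a\in F\in\mathcal F$. Since $[w]$ is affine on each face, $(S\boldsymbol\tau)n_F=h_F^{-1}[w]$ and $\|\boldsymbol\tau\|_*\lesssim J(w)$. Now (14) gives $J(w)\lesssim K$, and (2) gives $\|w\|_{1,h}\lesssim K$. The claim follows from $\|s\|\le\|\nabla_hw\|$, $\|v\|\le\|w\|$ and $J(v)\lesssim J(w)+\|s\|$. ∎

## 5. Proof of Theorem 1

**Lemma 6.** *Suppose that a discrete quadruple $(\boldsymbol\rho,\boldsymbol\chi,w,\boldsymbol q)$ solves (4) with the three right-hand sides replaced by linear functionals satisfying*
$$|F_1(\boldsymbol\tau)|\le M\|\boldsymbol\tau\|_A,\qquad|F_2(\boldsymbol\xi)|\le M\|\boldsymbol\xi\|_*,\qquad|F_3(v,\boldsymbol s)|\le M(\|v\|_{1,h}+\|\boldsymbol s\|_*).$$
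*Then $\|\boldsymbol\rho\|_A+\|\boldsymbol\chi\|_*+\|w\|_{1,h}+\|\boldsymbol q\|_*\lesssim M$.*

*Proof.* Put $N^2=\|\boldsymbol\rho\|_A^2+(B\boldsymbol\chi,\boldsymbol\chi)_*$. The first equation, Lemma 5 and $\|\cdot\|_A\lesssim\|\cdot\|_*$ give $\|w\|_{1,h}+\|\boldsymbol q\|_*\lesssim N+M$. Testing the three equations with the quadruple itself gives
$$N^2=F_1(\boldsymbol\rho)+F_2(\boldsymbol\chi)-F_3(w,\boldsymbol q)\lesssim M(N+M).$$
Hence $N\lesssim M$. ∎

### Part (a)

Lemma 6 with $M=0$ shows that the square system (4) is nonsingular. The same lemma and (3) give the stability bound. The balance laws follow from the third equation of (4), because $P_k(\mathcal T)^\nu\subset R_h$ and $\operatorname{div}\sigma_h\in U_h$.

### Part (b)

Let $y$ collect the retained unknowns. Let $x_a$ collect the components at $a$ of $\boldsymbol\sigma_h$, of $\boldsymbol\omega_h$, and of $\boldsymbol r_h$ restricted to $\mathcal E\cap\mathcal T_a$.

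Since $\ell=0$ on $\mathcal E$, the form $c$ does not involve rotations on $\mathcal E$. The equations tested with the components of $x_a$ therefore involve only $x_a$ and the values of $y$ on $\mathcal T_a$. They form a saddle point problem with a positive definite mass block. Its constraint has full rank, by Lemma 4 with $v=0$ and with $\boldsymbol s$ having only its component at $a$ nonzero. So $x_a$ is uniquely determined by the data and by $y|_{\mathcal T_a}$, and the reduced system couples only elements in a common patch.

Let $\boldsymbol\sigma(y)$ and $\boldsymbol\omega(y)$ be the stresses obtained from the local problems with zero data. The reduced bilinear form is $-b(\boldsymbol\sigma(y);y')-c(\boldsymbol\omega(y),y')$, where the rotation in $y'$ is extended by zero to $\mathcal E$. Test the local problems for $y'$ with $\boldsymbol\sigma(y)$ and $\boldsymbol\omega(y)$. The eliminated rotation drops out, because $\boldsymbol\sigma(y)$ satisfies the homogeneous local constraints. The reduced form therefore equals
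$$(A\boldsymbol\sigma(y'),\boldsymbol\sigma(y))_*+(B\boldsymbol\omega(y'),\boldsymbol\omega(y))_* .$$
It is symmetric and positive semidefinite. It is nonsingular by part (a), and hence positive definite.

### Part (c)

Put $\delta_r=r-\Pi r$ and
$$\boldsymbol e_\sigma=\boldsymbol\sigma_h-\mathcal I\sigma,\quad\boldsymbol e_\omega=\boldsymbol\omega_h-\mathcal I\omega,\quad e_u=u_h-\Pi u,\quad\boldsymbol e_r=\boldsymbol r_h-\Pi r .$$
These lie in the discrete spaces by Lemma 3. Since the exact solution satisfies (4), they solve the system of Lemma 6 with
$$
\begin{aligned}
F_1(\boldsymbol\tau)&=(A\boldsymbol\delta_\sigma,\boldsymbol\tau)_*-(\operatorname{asym}\boldsymbol\tau,\delta_r)_*,\\
F_2(\boldsymbol\xi)&=(B\boldsymbol\delta_\omega,\boldsymbol\xi)_*+((1-\Pi)\operatorname{div}(\ell S\boldsymbol\xi),\delta_r),\\
F_3(v,\boldsymbol s)&=-(\operatorname{asym}\boldsymbol\delta_\sigma,\boldsymbol s)_*+(\Pi\operatorname{div}(\ell S\boldsymbol\delta_\omega),S\boldsymbol s).
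\end{aligned}
$$
In $F_1$ we used $\operatorname{div}S\boldsymbol\tau\in U_h$. In $F_3$ we used (9), and the fact that on each element either $S\boldsymbol s$ has degree at most $k$ or $\ell\equiv0$.

We have $\operatorname{asym}\boldsymbol\tau=\operatorname{asym}\operatorname{dev}\boldsymbol\tau$, so (H1) gives $\|\operatorname{asym}\boldsymbol\tau\|_*\lesssim\|\boldsymbol\tau\|_A$. Together with (9)–(11), this shows that Lemma 6 applies with $M\lesssim D$. Thus
$$\|\boldsymbol e_\sigma\|_A+\|\boldsymbol e_\omega\|_*+\|e_u\|_{1,h}+\|\boldsymbol e_r\|_*\lesssim D.\tag{15}$$
By (3) and (9), this proves (5) except for the trace of the stress.

To bound the trace, let $\rho=S\boldsymbol e_\sigma\in\Sigma$. Part (a) and (9) give $\operatorname{div}\rho=0$, and (15) gives $\|\operatorname{dev}\rho\|\lesssim D$. For $w\in H^1(\Omega)^d$ vanishing on $\Gamma_D$ we have $(\rho,\nabla w)=0$, that is,
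$$(\operatorname{tr}\rho,\operatorname{div}w)=-d\,(\operatorname{dev}\rho,\nabla w).$$
The divergence maps $H_0^1(\Omega)^d$ onto the mean-zero functions in $L^2$, with a bounded right inverse [11]. If $\Gamma_N\neq\emptyset$, adding one fixed field with nonzero flux through $\Gamma_N$ makes it onto $L^2$. Hence $\|\rho-\gamma\mathbb I\|\lesssim D$ for some constant $\gamma$, and we may take $\gamma=0$ if $\Gamma_N\ne\emptyset$.

If $\Gamma_N=\emptyset$, then $\mathbb I\in\Sigma_h$, and testing with it gives $(\sigma-\sigma_h,A\mathbb I)=0$. Since $\sigma-\sigma_h=S\boldsymbol\delta_\sigma-\rho$,
$$\gamma\,(A\mathbb I,\mathbb I)=\big(S\boldsymbol\delta_\sigma-(\rho-\gamma\mathbb I),A\mathbb I\big).$$
So $|\gamma|\lesssim\Theta D$. In both cases $\|\rho\|\lesssim D$, which completes (5).

The statements (6) follow from (5) and part (a). For (7), the angular momentum balance gives
$$\Pi\operatorname{div}(\ell(\omega-\omega_h))=\Pi\operatorname{asym}(\sigma-\sigma_h),$$
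which is bounded by (5). The complementary part is
$$(1-\Pi)\operatorname{div}(\ell S\boldsymbol\delta_\omega)-(1-\Pi)\operatorname{div}(\ell S\boldsymbol e_\omega),$$
which is bounded by (10), (11) and (15). ∎

## 6. Superconvergence and Darcy flow

Under an elliptic regularity hypothesis, the projected displacement error gains one more order.

**Proposition 7.** *In the setting of Theorem 1(c), assume that $|\nabla^2\ell|\le L'$ on each element. Assume also that for each $\phi\in U_h$, problem (1) with $f_\sigma=\phi$ and all other data zero has a solution whose four fields have broken $H^1$ norms at most $C_R\|\phi\|$. Then, with a constant that also depends on $L'$ and $C_R$,*
$$\|\Pi u-u_h\|\lesssim hD',\qquad D'=D+\|(1-\Pi)f_\sigma\|+\|\ell(1-\Pi)\operatorname{div}_h\omega\|.$$
*For piecewise smooth solutions this is $O(h^{k+2})$.*

*Proof.* Let $\mathfrak B$ be the symmetric bilinear form obtained by adding the left-hand sides of (4). Put
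$$X=(\sigma-\boldsymbol\sigma_h,\ \omega-\boldsymbol\omega_h,\ u-u_h,\ r-\boldsymbol r_h).$$
Let $X'=(\sigma',\omega',u',r')$ be the solution for $\phi=e_u$. By (3) and Galerkin orthogonality,
$$\|\phi\|^2=-(\phi,u-u_h)=\mathfrak B(X',X)=\mathfrak B\big((\boldsymbol\delta_{\sigma'},\boldsymbol\delta_{\omega'},u'-\Pi u',r'-\Pi r'),X\big).$$
The four interpolation errors are $O(h\|\phi\|)$ in $\|\cdot\|_*$. Also $\operatorname{div}S\boldsymbol\delta_{\sigma'}=-(1-\Pi)\phi=0$.

Next, $\ell\operatorname{div}_h\omega'=\operatorname{asym}\sigma'-\omega'\nabla_h\ell$ has broken $H^1$ norm $O(\|\phi\|)$. The commutator of $\Pi$ with multiplication by $\ell$ has norm at most $2Lh$. Therefore $\|\ell(1-\Pi)\operatorname{div}_h\omega'\|\lesssim h\|\phi\|$, and (10) gives $\|\operatorname{div}(\ell S\boldsymbol\delta_{\omega'})\|\lesssim h\|\phi\|$.

Apply Cauchy–Schwarz to each term of $\mathfrak B$, bounding the factors from $X$ by (6), (7), (9) and (15). This yields $\|\phi\|^2\lesssim hD'\|\phi\|$. ∎

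We do not claim that $C_R$ is uniform in $\ell$. Theorem 1 does not use this hypothesis.

**Darcy flow.** Consider $Aq=\nabla p$, $-\operatorname{div}q=f$, with a bounded, symmetric, uniformly positive definite matrix field $A$. Use one row of $\Sigma_h$ with $\mathcal E=\emptyset$, take $p_h\in P_k(\mathcal T)$, and drop the rotation and couple stress from (4).

Given $v\in P_k(\mathcal T)$, Lemma 2 provides $\boldsymbol\tau$ with normal traces $h_F^{-1}[v]$ and the interior moments of $-\nabla_hv$. Then
$$(\operatorname{div}S\boldsymbol\tau,v)=\|\nabla_hv\|^2+J(v)^2\gtrsim\|\boldsymbol\tau\|_*^2.$$
With the broken Poincaré inequality [6], this is the inf-sup condition. By (9), $\operatorname{div}S(\boldsymbol q_h-\mathcal Iq)=0$, so $q-\boldsymbol q_h$ is $A$-orthogonal to $\boldsymbol q_h-\mathcal Iq$. Consequently
$$\|A^{1/2}(q-S\boldsymbol q_h)\|\le\|q-\boldsymbol q_h\|_A\le\|q-\mathcal Iq\|_A\lesssim E_m(q),$$
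and the inf-sup condition gives $\|\Pi p-p_h\|_{1,h}\lesssim E_m(q)$. This extends the simplicial method of [17] to every degree.

## 7. A lower bound for the quadrature scheme

The $\mathrm{RT}_1$–$\mathrm P_1$ multipoint scheme of [4] takes the stress rows in $\mathrm{RT}_1$, with local space $P_1^d+xP_1$. The displacement and rotation are discontinuous and piecewise linear. The scheme evaluates the two stress mass terms by a quadrature rule $Q$. On a triangle, $Q$ has weight $|T|/12$ at each vertex and $3|T|/4$ at the barycenter.

We use the following facts from [12] and [8].

- $Q$ is exact on $P_2$, and it induces a norm on $\mathrm{RT}_1$ equivalent to the $L^2$ norm.
- $\mathrm{RT}_1$ is the $Q$-orthogonal direct sum of one block per vertex, supported on the vertex patch, and one block per element, supported on that element.
- Divergence-free $\mathrm{RT}_1$ fields are piecewise linear.

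Take $\Omega=(0,1)^2$, $\Gamma_N=\emptyset$, any constant isotropic $A$, and $B$ the identity. Let
$$\ell=x_1,\qquad g_\sigma=0,\quad f_\sigma=0,\quad g_\omega=(1,0),\quad f_\omega=-2x_1 .$$
These data satisfy the hypotheses of [4]. The solution is $\sigma=0$, $u=0$, $r=0$, $\omega=(x_1,0)$.

Divide $\Omega$ into squares of side $h=1/N$, with $N\ge4$. Cut the squares by parallel diagonals, and split each triangle at its barycenter.

**Proposition 8.** *The solution $(\hat\sigma,\hat\omega,\hat u,\hat r)$ of the $\mathrm{RT}_1$–$\mathrm P_1$ multipoint scheme satisfies*
$$\|\sigma-\hat\sigma\|+\|r-\hat r\|\ge c\,h^{3/2},$$
*with $c>0$ independent of $h$. Method (4) with $k=1$ is exact for this problem.*

*Proof.* The last claim is Theorem 1(c) with $m=2$, since $D=0$.

For the lower bound, let $\Pi$ project onto $P_1(\mathcal T)$ and put $e=\hat\omega-\omega\in\mathrm{RT}_1$. Two of the equations of the scheme read
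$$(e,\xi)_Q+(\hat r,\operatorname{div}(\ell\xi))=\Phi(\xi)\quad\forall\xi\in\mathrm{RT}_1,\qquad\Pi\operatorname{div}(\ell e)=\Pi\operatorname{asym}\hat\sigma,\tag{16}$$
where $\Phi(\xi)=(\omega,\xi)-(\omega,\xi)_Q$. Split $e=e^0+e^1$, where $(e^0,\xi)_Q=\Phi(\xi)$ for all $\xi\in\mathrm{RT}_1$.

*Step 1: $e^0$ is periodic away from the boundary.* Since $Q$ is exact on $P_2$, adding a constant to $\omega$ does not change $\Phi$. So $\Phi$ is invariant under grid translations. On the infinite grid with $h=1$, solving the equations for $e^0$ block by block therefore defines a $\mathbb Z^2$-periodic field $\tilde e$. By locality and scaling, $e^0(x)=h\,\tilde e(x/h)$ on every square that does not touch $\partial\Omega$.

*Step 2: $\operatorname{div}\tilde e\ne0$.* Let $C_0$ be the unit square. Test the equations for $\tilde e$ with its own block components, one from each translation class, and add. Periodicity gives $(\tilde e,\tilde e)_{Q,C_0}=\Phi_{C_0}(\tilde e)$, where the subscript restricts both forms to $C_0$.

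Suppose $\operatorname{div}\tilde e=0$. Then $\tilde e$ is piecewise linear, so $\omega\cdot\tilde e$ is piecewise quadratic and $\Phi_{C_0}(\tilde e)=0$. Hence $\tilde e=0$, which means that $\Phi\equiv0$.

We show that $\Phi\not\equiv0$. On a triangle $T$, put $y_j=a_j-x_T$, and let $c_j$ be the first coordinate of $y_j$. For a homogeneous cubic $P$, the formula for integrals of barycentric monomials gives
$$\int_TP(x-x_T)\,dx=\frac{|T|}{30}\sum_jP(y_j),$$
whereas $Q$ gives $\frac{|T|}{12}\sum_jP(y_j)$. For the $\mathrm{RT}_1$ bubble $\xi_i=\lambda_i(x-a_i)$, the cubic part $P$ of $\omega\cdot\xi_i$ satisfies $P(y_j)=c_j^2(\delta_{ij}-\frac13)$. Thus
$$\Phi(\xi_i)=-\frac{|T|}{20}\Big(c_i^2-\frac13\sum_jc_j^2\Big).$$
If this vanished for all $i$, the three numbers $c_j$ would have equal absolute values. Their sum is zero, so all three would be zero. That is impossible for a nondegenerate triangle. Hence $c_*:=\|\operatorname{div}\tilde e\|_{C_0}>0$.

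*Step 3: the strip near $x_1=0$.* Let $C$ be a square in the column $h\le x_1\le2h$ that does not touch $\partial\Omega$, and let $C'=C+(h,0)$. Let $U$ be the union of the squares touching $C\cup C'$.

On $U$ we have $\ell\le4h$. An inverse inequality therefore gives $\|\operatorname{div}(\ell\xi)\|_T\lesssim\|\xi\|_T$ for $\xi\in\mathrm{RT}_1$ and $T\subset U$. Testing $(e^1,\xi)_Q=-(\hat r,\operatorname{div}(\ell\xi))$ with the block components of $e^1$ yields $\|e^1\|_{C\cup C'}\lesssim\|\hat r\|_U$. The second equation of (16) then gives
$$\|\Pi\operatorname{div}(\ell e^0)\|_{C\cup C'}\lesssim\|\hat\sigma\|_U+\|\hat r\|_U.$$

Translation from $C$ to $C'$ preserves $e^0$ and increases $\ell$ by $h$. So for $x\in C$,
$$\big[\Pi\operatorname{div}(\ell e^0)\big](x+(h,0))-\big[\Pi\operatorname{div}(\ell e^0)\big](x)=h\operatorname{div}e^0(x).$$
The right side has $L^2(C)$ norm $c_*h^2$. Hence $h^4\lesssim\|\hat\sigma\|_U^2+\|\hat r\|_U^2$.

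There are $N-2$ choices of $C$, and the sets $U$ have bounded overlap. Summing gives $h^3\lesssim\|\hat\sigma\|^2+\|\hat r\|^2$. ∎

The proof of [4, Theorem 7.3] reuses an argument given for $\ell\equiv0$. That argument tests with the difference of two discrete Cauchy stresses, paired with a zero couple stress. For $\ell\not\equiv0$, this pair need not satisfy the homogeneous angular momentum equation. Proposition 8 does not affect the first-order estimates of [4].

## References

1. I. Ambartsumyan, E. Khattatov, J. J. Lee, I. Yotov, *Higher order multipoint flux mixed finite element methods on quadrilaterals and hexahedra*, Math. Models Methods Appl. Sci. 29 (2019).
2. I. Ambartsumyan, E. Khattatov, J. M. Nordbotten, I. Yotov, *A multipoint stress mixed finite element method for elasticity on simplicial grids*, SIAM J. Numer. Anal. 58 (2020).
3. W. M. Boon, O. Duran, J. M. Nordbotten, *Mixed finite element methods for linear Cosserat equations*, arXiv:2403.15136.
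4. W. M. Boon, A. Fumagalli, J. M. Nordbotten, I. Yotov, *Multipoint stress mixed finite element methods for the linear Cosserat equations*, arXiv:2511.06861.
5. D. Braess, J. Schöberl, *Equilibrated residual error estimator for edge elements*, Math. Comp. 77 (2008).
6. S. C. Brenner, *Poincaré–Friedrichs inequalities for piecewise $H^1$ functions*, SIAM J. Numer. Anal. 41 (2003).
7. S. C. Brenner, *Korn's inequalities for piecewise $H^1$ vector fields*, Math. Comp. 73 (2004).
8. D. Boffi, F. Brezzi, M. Fortin, *Mixed Finite Element Methods and Applications*, Springer, 2013.
9. B. Cockburn, B. Dong, *An analysis of the minimal dissipation local discontinuous Galerkin method for convection–diffusion problems*, J. Sci. Comput. 32 (2007).
10. B. Cockburn, J. Gopalakrishnan, J. Guzmán, *A new elasticity element made for enforcing weak stress symmetry*, Math. Comp. 79 (2010).
11. V. Girault, P.-A. Raviart, *Finite Element Methods for Navier–Stokes Equations*, Springer, 1986.
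12. H. Egger, B. Radu, *A second order multipoint flux mixed finite element method on hybrid meshes*, arXiv:1812.03938.
13. J. Hu, S. Zhang, *A family of symmetric mixed finite elements for linear elasticity on tetrahedral grids*, Sci. China Math. 58 (2015).
14. J. J. Lee, *High order approximation of Hodge Laplace problems with local coderivatives on cubical meshes*, ESAIM Math. Model. Numer. Anal. 56 (2022).
15. J. M. Melenk, I. Babuška, *The partition of unity finite element method: basic theory and applications*, Comput. Methods Appl. Mech. Engrg. 139 (1996).
16. R. Stenberg, *A family of mixed finite elements for the elasticity problem*, Numer. Math. 53 (1988).
17. M. F. Wheeler, I. Yotov, *A multipoint flux mixed finite element method*, SIAM J. Numer. Anal. 44 (2006).
18. M. Wess, B. Kapidani, L. Codecasa, J. Schöberl, *Mass lumping the dual cell method to arbitrary polynomial degree for acoustic and electromagnetic waves*, arXiv:2312.14716.
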